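\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sA}{\mathscr{A}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Constrained torsion and the Weil bound]{Abelian varieties with constrained torsion: finiteness from the Weil bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a number field $K$ and a dimension $g$. Under GRH, Rasmussen and Tamagawa proved that only finitely many primes $\ell$ admit a $g$-dimensional abelian variety over $K$ whose $\ell$-power torsion field is pro-$\ell$ over $K(\mu_\ell)$ and unramified outside $\ell$. We give a short proof which uses no information at the primes above $\ell$. Semistable reduction, finite flat group schemes and tame inertia are replaced by the pigeonhole principle.

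A separate short argument, which does use the local theory, recovers their uniform result for extensions of odd degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

Fix a number field $K$ and an integer $g>0$. For a prime number $\ell$, write $\Omega(K,\ell)$ for the largest pro-$\ell$ extension of $K(\mu_{\ell^\infty})$ in which only primes above $\ell$ ramify. Ihara asked whether $\Omega(\Q,\ell)$ is the field cut out by the outer Galois action on the pro-$\ell$ fundamental group of $\mathbb{P}^1-\{0,1,\infty\}$. This led Rasmussen and Tamagawa to study the sets
\begin{align*}
\sA(K,g,\ell)&:=\{[A] : \dim A=g,\ K(A[\ell^\infty])\subseteq\Omega(K,\ell)\},\\
\sA(K,g)&:=\{([A],\ell) : [A]\in\sA(K,g,\ell)\},
\end{align*}
where $[A]$ runs over the $K$-isomorphism classes of abelian varieties over $K$.

\begin{conjecture}[\cite{RT08}]\label{conj}
The set $\sA(K,g)$ is finite.
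\end{conjecture}

By the criterion of N\'eron--Ogg--Shafarevich \cite{ST68}, the members of $\sA(K,g,\ell)$ have good reduction outside $\ell$. Each $\sA(K,g,\ell)$ is therefore finite, by Faltings and Zarhin \cite{Fal83,Zar85}. The content of the conjecture is that this set is empty for large $\ell$.

The main theorem of \cite{RT17} (Theorem 5.1 there) establishes Conjecture \ref{conj}, assuming the Generalized Riemann Hypothesis (GRH) for the fields $L\tilde K$ with $L\subseteq\Q(\mu_\ell)$ and $\ell\gg0$. Here $\tilde K$ is the Galois closure of $K/\Q$. The proof first bounds the ramification needed for semistable reduction above $\ell$, and applies Tate--Oort theory to the composition factors of $A[\ell]$. An auxiliary prime then determines their inertia weights, which yields a character of bounded order. An argument modeled on Mazur's \cite{Maz78} shows that this character is nontrivial at all small primes of odd degree, contrary to the effective Chebotarev theorem. Inertia weights also underlie the related work of Ozeki \cite{Oze11}, Ozeki--Taguchi \cite{OT14}, Larson--Vaintrob \cite{LV14} and Ishii \cite{Ish25}. We know of no earlier proof that avoids them.

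In this article we prove the theorem without examining $A$ at any prime above $\ell$. Modulo $\ell$, the trace of Frobenius at a prime of norm $x$ has the form
\[
\tau(x)=x^{i_1}+\dots+x^{i_{2g}}.
\]
The proof consists of two observations.
\begin{itemize}
\item Under GRH, almost every $x\in\F_\ell^\times$ is represented by a prime of norm at most $\ell^{3/2}$. By the Weil bound, almost every value of $\tau$ is then the residue of an integer of absolute value at most $2g\ell^{3/4}$.
\item A sum of $2g$ characters of $\F_\ell^\times$ can have such small values only if each character has order $O_g(\log^2\ell)$. This is elementary.
\end{itemize}
The product of our characters is $x\mapsto x^g$, of order at least $(\ell-1)/g$, so $\ell$ is bounded.

Several ideas are borrowed. The first observation rests on Tur\'an's variance argument \cite{Tur37}. For the second, we lift a short linear recurrence from $\F_\ell$ to $\Z$, as in Konyagin's work on Gauss sums \cite{Kon92}, and we remove the exceptional set by self-correction, in the sense of \cite{BLR93}. The shape of $\tau$ comes from \cite{RT08}. Comparing it with the Weil bound goes back to \cite{Maz78}, and is used in \cite{MR24,OH26} to exclude individual cases by computation. What appears to be new is that this comparison, made at many primes at once, suffices by itself.

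The paper is arranged as follows. The two observations are proved in \S2 and \S3, and the theorem is deduced in \S4. The final section is a supplement and is not needed for the main theorem. It recovers two refinements from \cite{RT17}: the uniform bound for extensions of odd degree, and the fact that GRH is only needed for fields of bounded degree. There we do use the local theory, followed by a single norm computation.

\subsection{Notations}

For a number field $K$, the symbols $n_K$, $\Delta_K$ and $G_K$ stand for its degree, discriminant and absolute Galois group, and $N\p$ is the norm of a prime $\p$. By \emph{GRH for $K$} we mean the Riemann Hypothesis for the Dedekind zeta function $\zeta_K$. The mod $\ell$ cyclotomic character is $\chi\colon G_K\to\F_\ell^\times$; its value on a Frobenius element at $\p\nmid\ell$ is $N\p$. If $\ell\nmid\Delta_K$, then $\chi$ is surjective, because $\ell$ is totally ramified in $\Q(\mu_\ell)$.

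For $y\in\F_\ell$, let $\|y\|$ be the least absolute value of an integer representing $y$. Note that $\|y\pm z\|\le\|y\|+\|z\|$.

\section{An Ingredient from Analytic Number Theory}

Let $K$ be a number field and $\ell\nmid2\Delta_K$ a prime. Let $\mathscr{P}(X)$ be the set of primes $\p\nmid\ell$ of $K$ which have residue degree one over $\Q$ and satisfy $N\p\le X$. Our only analytic input is the prime ideal theorem under GRH.

\begin{theorem}[{\cite[Theorem 5.15]{IK04}}]\label{thm:pit}
Let $\omega\colon\F_\ell^\times\to\C^\times$ be a character. Assume GRH for a finite abelian extension $E/K$ such that $\omega\circ\chi$ factors through $\Gal(E/K)$. Then for $X\ge2$,
\[
\sum_{\p\in\mathscr{P}(X)}\omega(N\p)\log N\p=\delta_\omega X+O_K\bigl(X^{1/2}\log^2(\ell X)\bigr),
\]
where $\delta_\omega=1$ if $\omega$ is trivial and $\delta_\omega=0$ otherwise.
\end{theorem}

\begin{remark}
The cited theorem is applied to the Hecke $L$-function of $\omega\circ\chi$, whose conductor has norm at most $\ell^{n_K}$. This function is a factor of $\zeta_E$, and the other factors are holomorphic for $s\ne1$, so it satisfies the Riemann Hypothesis. The sum in \cite{IK04} runs over all prime powers. The terms we omit lie above $\ell$ or above rational primes $p\le X^{1/2}$, and contribute $O_K(X^{1/2}\log X)$.
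\end{remark}

\begin{corollary}\label{cor:most}
There is a constant $C_1=C_1(K)$ with the following property. If $\ell>C_1$ and GRH holds for $K(\mu_\ell)$, then all but at most $\ell^{3/4}$ elements of $\F_\ell^\times$ are of the form $N\p\bmod\ell$ with $\p\in\mathscr{P}(\ell^{3/2})$.
\end{corollary}

\begin{proof}
Put $X=\ell^{3/2}$. For $x\in\F_\ell^\times$, let $w(x)$ be the sum of $\log N\p$ over those $\p\in\mathscr{P}(X)$ with $N\p\equiv x$. By Parseval's identity and Theorem \ref{thm:pit},
\[
\sum_{x}\Bigl(w(x)-\frac{X}{\ell-1}\Bigr)^2
=\frac1{\ell-1}\sum_\omega\Bigl|\sum_x w(x)\omega(x)-\delta_\omega X\Bigr|^2
=O_K(\ell^{3/2}\log^4\ell).
\]
Each $x$ with $w(x)=0$ contributes more than $\ell$ to the left side. Hence there are $O_K(\ell^{1/2}\log^4\ell)$ such $x$.
\end{proof}

\section{Constraints on Sums of Characters with Small Values}

Let $\ell$ be an odd prime, let $s\ge1$, and let $i_1,\dots,i_s$ be integers. Set
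\[
\tau(x):=x^{i_1}+\dots+x^{i_s}\in\F_\ell\quad(x\in\F_\ell^\times),
\qquad D:=\lfloor s\log_2\ell\rfloor.
\]

\begin{proposition}\label{prop:key}
Let $1\le B<\ell/(D+1)^2$. Suppose that $\|\tau(x)\|\le B$ for all but at most $B$ elements $x\in\F_\ell^\times$. Then each character $x\mapsto x^{i_r}$ of $\F_\ell^\times$ has order at most $2D^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: a short recurrence.} Fix $t\in\F_\ell^\times$. There are $2^{D+1}>\ell^s$ polynomials of degree at most $D$ with coefficients in $\{0,1\}$, so two of them agree at all of $t^{i_1},\dots,t^{i_s}$. Divide their difference by its lowest term. The result is a polynomial $Q_t(T)=1+c_1T+\dots+c_DT^D$, with $c_j\in\{0,\pm1\}$, which vanishes at every $t^{i_r}$. Thus, for all $x\in\F_\ell^\times$,
\begin{equation}\label{eq:rec}
\tau(x)+c_1\tau(xt)+\dots+c_D\tau(xt^D)=\sum_r Q_t(t^{i_r})\,x^{i_r}=0.
\end{equation}

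\emph{Step 2: every value is small.} Fix $x\in\F_\ell^\times$, and call $y$ exceptional if $\|\tau(y)\|>B$. For each exceptional $y$ and each $1\le j\le D$, the equation $xt^j=y$ has at most $D$ solutions $t$. As $D^2B<\ell-1$, there is a $t\in\F_\ell^\times$ for which none of $xt,\dots,xt^D$ is exceptional. Now \eqref{eq:rec} gives $\|\tau(x)\|\le DB$.

\emph{Step 3: the recurrence holds in $\Z$.} Let $t$ be a generator of $\F_\ell^\times$. For $k\in\Z$, let $u_k$ be the integer in $(-\ell/2,\ell/2)$ representing $\tau(t^k)$. By \eqref{eq:rec} and Step 2, the integer
\[
u_k+c_1u_{k+1}+\dots+c_Du_{k+D}
\]
is divisible by $\ell$ and has absolute value at most $(D+1)DB<\ell$. So it is zero.

Let $\Q[T]$ act on rational sequences, with $T$ acting as the shift. The sequence $u=(u_k)$ is killed by $Q_t$ and by $T^{\ell-1}-1$, and hence by their monic greatest common divisor $R$. This polynomial is a product of cyclotomic polynomials $\Phi_d$ with $\varphi(d)\le D$. In particular $R\in\Z[T]$, and reducing $Ru=0$ modulo $\ell$ gives
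\[
\sum_r R(t^{i_r})\,x^{i_r}=0\qquad\text{for all }x\in\F_\ell^\times.
\]
Distinct characters are linearly independent over $\F_\ell$, and each occurs here at most $s\le D<\ell$ times. Therefore $R(t^{i_r})=0$ for every $r$. So $(t^{i_r})^d=1$ for some $d$ with $\varphi(d)\le D$, and $d\le2\varphi(d)^2\le2D^2$.
\end{proof}

\section{Conditional Finiteness}

\subsection{Traces on the $\ell$-torsion}

The first assertion of the next lemma is essentially \cite[Lemma 3]{RT08}. We include the proof.

\begin{lemma}\label{lem:trace}
Let $[A]\in\sA(K,g,\ell)$. The composition factors of the $G_K$-module $A[\ell]$ are $\chi^{i_1},\dots,\chi^{i_{2g}}$ for some integers $i_r$. Moreover:
\begin{enumerate}
\item[(a)] $\chi^{i_1}\cdots\chi^{i_{2g}}=\chi^g$;
\item[(b)] for each prime $\p\nmid\ell$ of $K$ there is an integer $a_\p$ with
\[
a_\p\equiv\sum_r(N\p)^{i_r}\pmod\ell,\qquad|a_\p|\le2g\sqrt{N\p}.
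\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a composition factor. Since $\Omega(K,\ell)/K(\mu_\ell)$ is pro-$\ell$, the group $\ker\chi$ acts on $V$ through an $\ell$-group, and so fixes a nonzero vector. Its fixed space is $G_K$-stable, and hence is all of $V$. So $V$ is a simple module for the cyclic group $\chi(G_K)$, of order $h$, say. The polynomial $T^h-1$ splits over $\F_\ell$, and its roots are the elements of $\chi(G_K)$. Thus $V$ is a line on which $G_K$ acts by a power of $\chi$.

A polarization gives a Galois-equivariant symplectic form on $V_\ell(A)$ with values in $\Q_\ell(1)$. Taking determinants and reducing modulo $\ell$ gives (a). In (b), $A$ has good reduction at $\p$, and we let $a_\p$ be the trace of Frobenius on $V_\ell(A)$. By Weil's theorem \cite[\S21]{Mum70}, this is an integer and a sum of $2g$ complex numbers of absolute value $\sqrt{N\p}$.
\end{proof}

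\subsection{Finiteness via the Weil bound}

The case $K'=\tilde K$ of the following theorem contains \cite[Theorem 5.1]{RT17}.

\begin{theorem}\label{thm:main}
Let $K$ be a number field and $g>0$. Let $K'/K$ be a finite extension, and assume GRH for $K'(\mu_\ell)$ for all sufficiently large primes $\ell$. Then $\sA(K,g)$ is finite.
\end{theorem}

\begin{proof}
As explained in \S1, we must show that $\sA(K,g,\ell)$ is empty for large $\ell$. Since $\Omega(K,\ell)\subseteq\Omega(K',\ell)$, base change maps $\sA(K,g,\ell)$ to $\sA(K',g,\ell)$. So we may assume $K'=K$.

Put $s=2g$, $D=\lfloor2g\log_2\ell\rfloor$ and $B=2g\ell^{3/4}$. Take $\ell\nmid2\Delta_K$ so large that Corollary \ref{cor:most} applies and
\begin{equation}\label{eq:large}
(D+1)^2B<\ell,\qquad g\,(2D^2)^{2g}<\ell-1.
\end{equation}
Suppose $[A]\in\sA(K,g,\ell)$, and form $\tau(x)=\sum_rx^{i_r}$ with the exponents of Lemma \ref{lem:trace}. All but at most $\ell^{3/4}\le B$ elements $x\in\F_\ell^\times$ are represented by a norm $N\p\le\ell^{3/2}$, and for these $\|\tau(x)\|\le|a_\p|\le B$. By Proposition \ref{prop:key}, each $\chi^{i_r}$ has order at most $2D^2$. Their product $\chi^g$ therefore has order at most $(2D^2)^{2g}$. But $\chi$ is surjective, so $\chi^g$ has order at least $(\ell-1)/g$. This contradicts \eqref{eq:large}.
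\end{proof}

\section{A Supplement on Uniformity}

The proof of the main theorem is complete. It relies on many primes of norm at most $\ell^{3/2}$, and we cannot guarantee these when $K$ varies. For the uniform statement we therefore start from the same classical local facts as \cite{RT17}.

Let $L/\Q_\ell$ be a finite extension with ramification index $e_L$ and inertia group $I_L$. Let $\theta\colon I_L\to\F_\ell^\times$ be the fundamental character of level one, which is surjective. Let $A/L$ be an abelian variety.
\begin{enumerate}
\item[(L1)] On $I_L$ we have $\chi=\theta^{e_L}$ \cite[\S1, Proposition 8]{Ser72}.
\item[(L2)] If $A$ is semistable, then $I_L$ acts on each one-dimensional $G_L$-subquotient of $A[\ell]$ by $\theta^j$ for some $0\le j\le e_L$. See \cite[Expos\'e IX, Proposition 5.6]{SGA7}, together with \cite{TO70} or \cite[Corollaire 3.4.4]{Ray74}.
\item[(L3)] If $\ell\ne3$ and $A[3]\subseteq A(L)$, then $A$ is semistable \cite[Expos\'e IX, Proposition 4.7]{SGA7}.
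\end{enumerate}

\subsection{A norm computation}

The next result plays the role of \cite[Proposition 4.2]{RT17}. Its proof needs neither the values of the inertia weights nor an auxiliary character.

\begin{proposition}\label{prop:norm}
Let $[A]\in\sA(K,g,\ell)$. Suppose $A$ is semistable over a finite extension $L/\Q_\ell$ containing $K$, and let $e$ be a positive multiple of $e_L$. Let $\p\nmid\ell$ be a prime of $K$ of norm $q=p^f$, where $f$ is odd and the rational prime $p$ is an $e$-th power modulo $\ell$. Then $\ell\le(4gq)^e$.
\end{proposition}

\begin{proof}
We may assume $\ell-1>eg$, since otherwise the bound is clear. Let the $i_r$ be as in Lemma \ref{lem:trace}. By (L1) and (L2), there are integers $0\le j_r\le e$ with $ei_r\equiv j_r\pmod{\ell-1}$. Restricting Lemma \ref{lem:trace}(a) to $I_L$ gives $\sum j_r\equiv eg\pmod{\ell-1}$. As $|\sum j_r-eg|\le eg$, we get $\sum j_r=eg$.

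Let $\pi$ be the positive real root of the Eisenstein polynomial $T^e-p$, and choose $y\in\F_\ell^\times$ with $y^e=p$. Then $\pi\mapsto y$ defines a ring homomorphism $\Z[\pi]\to\F_\ell$. It sends $\pi^{fj_r}$ to $y^{fei_r}=q^{i_r}$, so by Lemma \ref{lem:trace}(b) it kills
\[
\beta:=\sum_r\pi^{fj_r}-a_\p .
\]
By the inequality of arithmetic and geometric means,
\[
\sum_r\pi^{fj_r}\ge2g\sqrt q>a_\p,
\]
where the last inequality is strict because $\sqrt q$ is irrational. Thus $\beta\ne0$, and the ring $\Z[\pi]/(\beta)$, of order $|N_{\Q(\pi)/\Q}\beta|$, maps onto $\F_\ell$. Each of the $e$ conjugates of $\beta$ has absolute value at most $4gq$, and the bound follows.
\end{proof}

\subsection{Extensions of odd degree}

For $m\mid\ell-1$, let $\Q(\mu_\ell)_m$ be the subfield of $\Q(\mu_\ell)$ of degree $m$. The following contains the uniform results of \cite[\S5.2]{RT17}.

\begin{theorem}\label{thm:uniform}
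Let $F$ be a number field, let $g>0$, and let $n>0$ be odd. Put $e=(n_Fn)!\cdot\#\mathrm{GL}_{2g}(\F_3)$. There is a constant $C_2=C_2(g,n,F)$ with the following property. If $\ell>C_2$ and GRH holds for $F\cdot\Q(\mu_\ell)_m$, where $m=\gcd(e,\ell-1)$, then $\sA(K,g,\ell)=\varnothing$ for every extension $K/F$ of degree $n$.
\end{theorem}

\begin{proof}
Throughout, $\ell$ is large in terms of $g$, $n$ and $F$. Apply Theorem \ref{thm:pit} to $F$ with $X=\log^5\ell$, and average over the $m$ characters which are trivial on $e$-th powers. The main term $X/m\ge X/e$ exceeds the error $O_F(\log^{9/2}\ell)$. So $F$ has a prime $\p_F\nmid\ell$ of prime norm $p\le\log^5\ell$ such that $p$ is an $e$-th power modulo $\ell$.

Suppose $[K:F]=n$ and $[A]\in\sA(K,g,\ell)$. The local degrees of $K$ above $\p_F$ sum to the odd number $n$, so some prime $\p\mid\p_F$ has odd residue degree $f\le n$. Let $L$ be a completion of $K(A[3])$ above $\ell$. Then $e_L\mid e$, and $A$ is semistable over $L$ by (L3). Proposition \ref{prop:norm} gives $\ell\le(4g\log^{5n}\ell)^e$, which fails for large $\ell$.
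\end{proof}

\begin{remark}
The case $n=1$ shows, as was noted in \cite{RT17}, that GRH is only needed for fields of bounded degree. We have not tried to minimize that degree. The proof would also work with any exponent less than $1$ in place of $1/2$ in Theorem \ref{thm:pit}, on taking $X$ to be a higher power of $\log\ell$. Zero-free half-planes for Dirichlet and certain Hecke $L$-functions have recently been announced \cite{Ope26,Liu26}; nothing in this article depends on them.
\end{remark}

\end{document}
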